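# A one-triangle proof of the Parallel Wall theorem for bipodal Coxeter cell complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristof-Tessier proved that a bipodal CAT(0) Coxeter cell complex with a bound on the number of pairwise intersecting walls has the Parallel Wall Property. We give a short proof. Beyond the basic properties of walls, its only geometric input is that one angle of one triangle is acute.

## 1. The theorem

Let $X$ be a *CAT(0) Coxeter cell complex*: a piecewise Euclidean CAT(0) complex whose cells are Coxeter cells with unit edges, of finitely many isometry types. We assume neither local finiteness nor a group action.

The walls of $X$ are recalled in Section 2. A wall *separates* two sets if they lie in different components of its complement. A vertex is *adjacent* to a wall if it is an endpoint of an edge that the wall crosses. Given a vertex $x$, we use the following terms from [KT26].

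- A wall $W$ is *$x$-elementary* if no wall separates $x$ from $W$.
- Two distinct intersecting walls *bound a sector containing $x$* if some vertex adjacent to both is separated from $x$ by neither.
- $X$ is *bipodal at $x$* if, whenever $U,U'$ bound a sector containing $x$ and some third wall containing $U\cap U'$ is $x$-elementary, both $U$ and $U'$ are $x$-elementary. It is *bipodal* if this holds at every vertex.

**Theorem.** *Suppose that every family of pairwise intersecting walls of $X$ has at most $N$ members. If $X$ is bipodal at a vertex $x$, then every $x$-elementary wall is at distance less than $N^2$ from $x$, both in the 1-skeleton and in the CAT(0) metric.*

*In particular, if $X$ is bipodal, it has the Parallel Wall Property: a vertex at distance at least $N^2$ from a wall is separated from it by another wall.*

This is Theorem 1.1 of [KT26] in its stronger form, Theorem 5.4, with the constant made explicit.

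**Previous work.** Brink and Howlett [BrH] proved the Parallel Wall Property for Coxeter groups. Dyer and Hohlweg [DH] introduced bipodality and proved it for Coxeter groups. Kristof-Tessier proved the Parallel Wall Property for all two-dimensional $X$ [KT25], and then proved the theorem above [KT26]. The later paper [KTP] applies his result to blowups of Coxeter groups. To my knowledge, the proof in [KT26] is the only previous one.

That proof counts the walls between $x$ and a *combinatorially* nearest point of $W$. It controls them with a formula that describes, in terms of dihedral angles, how the combinatorial distance to a wall changes across an edge [KT26, Proposition 4.6]. The formula is the bulk of the work. It requires:

- an inequality between Alexandrov and dihedral angles for geodesics in a union of two walls (Proposition 4.3 and Lemma 4.4);
- an operation reflecting one wall in another (Definition 4.7 and Lemma 4.8);
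- a case analysis that pairs walls with their reflections, in order to compare combinatorial and metric nearest points.

**What is new.** We count the walls between $x$ and its *metric* nearest point $q\in W$, and never consider a combinatorially nearest point. For each such wall $V$, we look at $x$ and $q$ from the point of $V\cap W$ nearest to $q$. The angle they subtend there is acute, and it is a Euclidean angle in a single cell. This is all that bipodality needs (Lemma 3). The distance formula and the three ingredients above are not used.

The final counting idea is Kristof-Tessier's. Triangles with a vertex at a nearest point also appear in [KT26, Lemma 4.8], as a step towards the distance formula, and in [KTP, Lemma 4.2], for perpendicular walls. We use no result of these papers.

## 2. Basic properties of walls

A *Coxeter cell* is the convex hull of an orbit of a finite Euclidean reflection group, taken here at a point at distance $\frac12$ from each facet of a chamber [D, §7.3]. Its *mirrors* are its intersections with the reflecting hyperplanes. They pass through its centre, contain no vertex, and cut it into chambers. Each chamber contains one vertex, and the edges at that vertex cross exactly the mirrors bounding the chamber.

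The *walls* of $X$ are obtained by joining mirrors that cross a common edge. We quote only the following standard facts.

**CAT(0) geometry** [BH, Chapter I.7 and Propositions II.1.4, II.1.7, II.2.4]. Every point of $X$ has a unique nearest point in each nonempty closed convex set. The angles of a geodesic triangle are at most those of its Euclidean comparison triangle. Every geodesic is a finite concatenation of straight segments, each in a cell, so it has an *initial unit vector* in some cell. Local geodesics are geodesics. Applied to straight segments inside maximal cells, this last fact shows that cells are isometrically embedded.

**Walls** [HP, §4]. Every mirror lies in exactly one wall, and a wall meets each cell in one mirror or not at all. A wall is closed and convex. Its complement has two components, its *sides*, and the two halves of a cell that it meets lie on different sides. The distance between two vertices in the 1-skeleton is the number of walls separating them.

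The next two lemmas verify the familiar picture in which the walls through the intersection of two walls look like the lines of a dihedral arrangement. For $p\in X$, let $F_p$ be the cell with $p$ in its relative interior. It is a face of every cell containing $p$.

**Lemma 1.** *Let $A$ be a wall and $p\in A$.*

*(a) In every cell containing $p$, the normal to $A$ is parallel to $F_p$. Hence $A$ has a unit normal $n$ at $p$ that is common to all these cells.*

*(b) Let $[p,z]$ have initial vector $u$. Then $z$ lies in $A$, on the side to which $n$ points, or on the other side, according as $\langle u,n\rangle$ is zero, positive or negative.*

*Proof.* (a) The reflection $s$ of the cell in $A$ fixes $p$, so it preserves $F_p$. For a vertex $y$ of $F_p$, the vector $y-s(y)$ is a nonzero normal parallel to $F_p$.

(b) If $\langle u,n\rangle\neq0$, the geodesic leaves $A$ at once, and by convexity it never returns. If $\langle u,n\rangle=0$, its first segment lies in $A$. Suppose that a segment $[a,b]\subset A$ is followed by a segment $[b,c]\not\subset A$. Move $b$ a small distance $\varepsilon$ along the normal at $b$, towards the side of $c$. By (a), it stays in the cells of both segments. This lengthens $[a,b]$ by $O(\varepsilon^2)$ and shortens $[b,c]$ to first order in $\varepsilon$, which is impossible for a geodesic. $\square$

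Now let $V,W$ be distinct walls and let $r\in V\cap W$. Their normals at $r$ span a plane $E$ of vectors parallel to $F_r$. The *pencil* $\mathcal P$ is the set of walls through $r$ whose normal lies in $E$. For $A\in\mathcal P$, let $\ell_A\subset E$ be the line orthogonal to its normal. Distinct walls give distinct lines, since they meet $F_r$ in distinct mirrors.

For $z\neq r$, let $\bar z\in E$ be the orthogonal projection to $E$ of the initial vector of $[r,z]$. Put $\bar r=0$.

**Lemma 2.**

*(a) Under $z\mapsto\bar z$, each $A\in\mathcal P$ is the preimage of $\ell_A$, and its sides are the preimages of the two open half-planes. In particular, any two distinct walls of $\mathcal P$ intersect in $\{z:\bar z=0\}=V\cap W$.*

*(b) The lines $\ell_A$ cut $E$ into wedges of angle at most $\pi/2$.*

*(c) If $x$ is a vertex, then $\bar x$ is interior to a wedge. If $\ell_U,\ell_{U'}$ bound this wedge, then $U,U'$ bound a sector containing $x$.*

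*Proof.* (a) This restates Lemma 1(b).

(b) The reflection of $F_r$ in a wall of $\mathcal P$ fixes $r$, preserves $E$ and permutes the mirrors. So the $m\ge2$ lines are permuted by the reflections in them, and are equally spaced at angle $\pi/m$.

(c) The first claim follows from (a), as $x$ lies on no wall. A mirror of $F_r$ that contains $V\cap W\cap F_r$ belongs to a wall of $\mathcal P$. So we can choose a point of $V\cap W\cap F_r$ near $r$ that lies on no wall outside $\mathcal P$. Pushed slightly in the direction $\bar x$, it enters a chamber of $F_r$ bounded by both $U$ and $U'$. The vertex of this chamber is adjacent to both walls, and lies on the same side of each as $x$. $\square$

## 3. Proof of the theorem

Fix a vertex $x$ and a wall $W$. Let $q$ be the point of $W$ nearest to $x$ in the CAT(0) metric $d$.

**Lemma 3.** *Let $V$ be a wall that meets $W$ and separates $x$ from $q$. Then there are walls $U,U'\neq W$ that bound a sector containing $x$, such that $U$ separates $x$ from $q$ and*
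$$U\cap U'=U\cap W=V\cap W.$$

*Proof.* Let $r$ be the point of $V\cap W$ nearest to $q$, and use the notation of Lemma 2 at $r$. Note that $r\ne q$, since $q\notin V$. Let $u$ and $v$ be the initial vectors of $[r,x]$ and $[r,q]$.

First, $v\in E$. Indeed, take an initial segment $[r,q']$ of $[r,q]$ lying in one cell. Average $q'$ over the dihedral group generated by the reflections of this cell in $V$ and $W$. The average is the orthogonal projection of $q'$ to the subspace fixed by this group. It lies in the cell, hence in $V\cap W$. It must equal $r$, because $r$ is also the point of $V\cap W$ nearest to $q'$. Thus $v\in E$, and $\bar q=v$ spans $\ell_W$.

It follows that $[r,q]$ starts in $F_r$. So $[r,q]$ and $[r,x]$ start in a common cell, and the angle of the triangle $xrq$ at $r$ is the Euclidean angle between $u$ and $v$. Since $d(x,q)\le d(x,r)$, the comparison angle at $r$ is acute. Therefore
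$$\langle \bar x,v\rangle=\langle u,v\rangle>0 .$$

Let $D$ be the closed wedge containing $\bar x$, bounded by $\ell_U$ and $\ell_{U'}$. Then:

- $v\notin D$, because $\ell_V$ strictly separates $\bar x$ from $v$;
- $-v\notin D$, because $\langle\bar x,-v\rangle<0$ and $D$ has angle at most $\pi/2$.

So $\ell_W=\mathbb Rv$ does not bound $D$, which means $U,U'\neq W$. Since $v\notin D$, one of the two bounding lines, say $\ell_U$, strictly separates $\bar x$ from $v=\bar q$. Lemma 2(a) and (c) give the remaining assertions. $\square$

*Proof of the theorem.* Suppose that $X$ is bipodal at $x$ and that $W$ is $x$-elementary. Let $S$ be the set of walls separating $x$ from $q$, and let $S_0\subset S$ consist of the $x$-elementary ones. Note that $W\notin S$.

Every wall of $S$ meets $W$, since otherwise it would separate $x$ from $W$. Any two walls of $S_0$ meet: both cross $[x,q]$, so if they were disjoint, the one crossed first would separate $x$ from the other. Thus the walls of $S_0\cup\{W\}$ pairwise intersect, and $|S_0|\le N-1$.

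Given $V\in S$, take $U,U'$ from Lemma 3. The $x$-elementary wall $W$ is a third wall containing $U\cap U'$, so $U$ is $x$-elementary by bipodality. Hence every $V\in S$ contains the nonempty set $U\cap W$ for some $U\in S_0$. At most $N-1$ walls other than $W$ contain this set, so
$$|S|\le (N-1)^2 .$$

Finally, choose an edge of $F_q$ crossed by $W$, and let $y$ be its endpoint on the same side of $W$ as $x$. A wall separating $x$ from $y$ differs from $W$, and it either meets $F_q$ or belongs to $S$. All walls meeting $F_q$ pass through its centre, so there are at most $N-1$ of them besides $W$. The distance from $x$ to $W$ in the 1-skeleton is therefore at most
$$(N-1)^2+(N-1)+\tfrac12<N^2 .$$
The CAT(0) distance is no larger. $\blacksquare$
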